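\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{\bf Parallel Slabs at Rest Without Relativistic Stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Alley and Y{\i}lmaz give static solutions of general relativity in which parallel slabs stay apart with only vacuum between them. Their slabs have either no energy density or a tension equal to one quarter of it. For plane-symmetric matter of positive density this tension cannot be reduced. We show: 1) that their positive-density exterior fields, for any number of slabs, are produced exactly by smooth periodic interiors whose stresses are an arbitrarily small fraction of the density; 2) that any number of gratings of parallel rods can hover over a slab with arbitrarily small pressures and no tension anywhere. The first result includes a static mirror-symmetric wall of almost pressureless matter. It cannot in general be improved to zero tension, because a gap that is exactly Taub's vacuum forces some tension on one of its faces. In both constructions the gravitational field of very thin rods supplies the missing tension.
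\end{abstract}

\section{Introduction}

In their ``Response to Fackerell's Article'' C.~O. Alley and H. Y{\i}lmaz \cite{AY} defend a family of static solutions of Einstein's equations in which parallel slabs remain at rest without struts. The family has two branches, $\epsilon=\pm1$. For $\epsilon=-1$ space is flat, so the energy density vanishes. The branch $\epsilon=+1$ can be written, with $G=c=1$, as [Note 1]
\begin{equation}\label{AY}
ds^2=-W^{-2}dt^2+W^4(dx^2+dy^2+dz^2),\qquad W=W(z)>0 .
\end{equation}
Its density and principal pressures are
\begin{equation}\label{AYmatter}
\rho=-\frac{W''}{2\pi W^5},\qquad p_x=p_y=-\frac{\rho}{4},\qquad p_z=0 .
\end{equation}
We call (\ref{AY}) a \emph{slab system} if $W$ is $C^1$ and concave, is locally affine outside disjoint compact intervals $I_1,\dots,I_n$, and changes slope across each $I_j$. Each vacuum region is then flat or a piece of Taub's spacetime.

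The objection to these solutions is their matter, which Brill \cite{Brill} calls exotic. Other work on plane sources points the same way. A thin static mirror-symmetric wall of positive density must have a tension of one quarter of its density \cite{IS,FBC}, and the obstacles to static mirror-symmetric walls are discussed in \cite{DK,FBC}. Single slabs with positive pressure exist, flat on one side and Taub on the other \cite{GS,KV}. Two-slab ``capacitors'' have been assembled by allowing negative pressure \cite{GS}. In fact, if the interior is plane symmetric and $\rho>0$, then two slabs, or one mirror-symmetric slab, must have $p_x\le-\rho/4$ somewhere [Note 2].

All of this work assumes that the matter shares the symmetry of its exterior field. Without that assumption the constant $1/4$ can be replaced by any positive number.

\begin{theorem}
Let (\ref{AY}) be a slab system and let $\eta>0$. There are nonempty open intervals $J_j\subset I_j$ and a smooth static metric, periodic in $x$ and $y$, with the following properties. It equals (\ref{AY}) outside the $I_j$, and it is a plane-symmetric vacuum outside the $J_j$. Throughout each slab $z\in J_j$,
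\[
\rho>0,\qquad |p_i|\le\eta\rho\quad(i=1,2,3).
\]
If the slab system is mirror symmetric, so is the new metric.
\end{theorem}

If the vacuum is also allowed to be periodic, tension can be removed altogether.

\begin{theorem}
Let $\eta>0$ and $0<z_1<\dots<z_n<1$. There is a $d>0$ such that, for every small $\nu>0$, there is a static metric on $z>0$ with the following properties. It is $C^{1,1}$ and piecewise smooth, independent of $y$, and $2\pi$-periodic in $x$. It is vacuum except in the slab $1\le z\le1+d$ and in thin circular rods centred on the lines $x\in2\pi\mathbb Z$, $z=z_j$. In the slab and in the rods,
\[
\rho>0,\qquad 0\le p_i\le\eta\rho\quad(i=1,2,3).
\]
The metric is flat for $z>1+d$. As $\nu\to0$ the rods shrink to their axes, and away from these the metric in $0<z<1$ tends to Taub's, in which every test particle released from rest falls toward the slab.
\end{theorem}

The idea behind both proofs is as follows. A rod of radius $a$ and mass $\nu/2$ per unit length has potential $\nu\ln r$. Its field between $r=a$ and $r=1$ acts like a tension $\frac14\nu^2\ln(1/a)$ along the rod. When $\ln(1/a)$ is of order $1/\nu$, this is comparable to the mass, although the material stresses remain small.

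This logarithmic self-interaction is known. It was derived in linearized gravity by Carter \cite{Carter} and by Buonanno and Damour \cite{BD}, where it is a small correction. We need it exactly, and at order one. Isolated static cylinders are treated in \cite{BLSZ}. The use of an exponentially thin tube to change a warping factor by a finite amount resembles the ``drawstrings'' of Kazaras and Xu \cite{KX}, which follow work of Lee, Naber and Neumayer. Those constructions control the scalar curvature, whereas we must control the whole stress tensor.

\section{The First Result: The Same Exterior from Almost Pressureless Matter}

Write a static metric as $ds^2=-e^{2U}dt^2+e^{-2U}h$, and let $T$ be the spatial stress tensor. The field equations take the standard form
\begin{align}
M&:=\Delta_hU=4\pi e^{-2U}(\rho+p_1+p_2+p_3),\\
E&:={\rm Ein}(h)-2\,dU\otimes dU+|dU|_h^2\,h=8\pi T .
\end{align}
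The eigenvalues of $E$ relative to $h$ are $8\pi e^{-2U}p_i$. Let $\|E\|$ be the largest of their absolute values. We may assume $\eta\le1/3$. It is then enough to prove, inside the matter, that
\begin{equation}\label{goal}
M>0,\qquad \|E\|\le\eta M ,
\end{equation}
since this gives $\rho>0$ and $|p_i|\le\eta\rho/(2-3\eta)\le\eta\rho$.

Suppose that $h=e^{2k}(dx^2+dz^2)+e^{2\psi}dy^2$ and that nothing depends on $y$. Then $E$ splits into $E^y_y$ and an $(x,z)$ block $E_\perp$. With the flat operators of the $(x,z)$ plane [Note 3],
\begin{align}
e^{2k}M&=\Delta U+\nabla\psi\cdot\nabla U,\label{M}\\
e^{2k}E^y_y&=\Delta k+|\nabla U|^2,\label{Ey}\\
E_\perp&=(\Delta\psi+|\nabla U|^2)I-\nabla^2\psi-2\,dU\otimes dU\nonumber\\
&\quad+(|\nabla\psi|^2-\nabla k\cdot\nabla\psi)I-d\psi\otimes d\psi+dk\otimes d\psi+d\psi\otimes dk .\label{Ep}
\end{align}
In the plane-symmetric case, $k=\psi=\ln W(z)$ and $U=U(z)$, these become
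\begin{equation}\label{plane}
W^3M=(WU')',\qquad E_{xx}=E_{yy}=\psi''+U'^2,\qquad E_{zz}=\psi'^2-U'^2 .
\end{equation}

\medskip\noindent{\bf Reduction to one corner.}
Extend the affine pieces of $W$ on the two sides of $I_j$ until they meet. Since $W$ is $C^1$ and concave, they meet at an interior point of $I_j$ and stay positive. It suffices to replace this corner, within an arbitrarily thin neighbourhood, by matter satisfying (\ref{goal}).

Put the corner at $z=0$ and rescale the coordinates so that $W(0)=1$. Then measure all lengths in a small unit, which does not change $p_i/\rho$. We obtain
\begin{equation}
W=1+\lambda(bz-|z|),
\end{equation}
where $b$ is fixed and $\lambda>0$ is as small as we please. We shall change the metric only for $|z|<Z$, where $Z=3D+6$ and $D$ is large. We choose $D$ first and $\lambda$ afterwards. Unless called absolute, constants may depend on $b$ and $D$, but never on $\lambda$.

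\medskip\noindent{\bf One layer of rods.}
For small $\nu>0$ define
\begin{equation}
f(s)=\nu+\nu^{5/2}s,\quad u(s)=\int_0^sf,\quad w(s)=\int_0^sf^2,\quad q(s)=-4\nu s-\int_0^sw .
\end{equation}
Define $a$ by $q'(\ln a)=0$. This says that $f(\ln a)^3=\nu^3(1-12\sqrt\nu)$, so $\ln a=-(4/\nu)(1+O(\sqrt\nu))$. For $\ln a\le s\le Z$ we have
\begin{equation}\label{q}
\tfrac12\nu\le f\le2\nu,\qquad q''=-f^2,\qquad |q'|\le4\nu^2(s-\ln a)\le C\nu .
\end{equation}
These functions will be evaluated at
\begin{equation}
\ell=\tfrac12\ln(S+a^2),\qquad S=2(\cosh z-\cos x).
\end{equation}
Put $X=|\nabla\ell|$ and $Y=\Delta\ell$. A direct calculation [Note 4] gives
\begin{gather}
Y\ge0,\qquad SY=2a^2X^2,\label{id1}\\
(Y+X^2)I-\nabla^2\ell-2\,d\ell\otimes d\ell=\tfrac12YI+\frac{S}{4(S+a^2)}\,{\rm diag}(1,-1).\label{id2}
\end{gather}

All cutoffs below are smooth even functions whose first two derivatives have absolute bounds. Let $\chi(z)=1$ for $|z|\le D$ and $\chi(z)=0$ for $|z|\ge D+1$. A layer consists of the three smooth functions
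\begin{equation}\label{layer}
u_j=\chi u(\ell)+\tfrac12(1-\chi)\nu|z|,\quad
q_j=\chi q(\ell)-2(1-\chi)\nu|z|,\quad
w_j=\chi w(\ell).
\end{equation}

\medskip\noindent{\bf The metric.}
We use three layers, centred at $z_0=0$ and $z_\pm=\pm(2D+3)$. For $j=0$ take $\nu=\lambda/2$ in (\ref{layer}). These rods run along $y$. For $j=\pm$ take $\nu=\lambda/4$ and replace $(x,z)$ by $(y,z-z_\pm)$. These rods run along $x$.

The rods are embedded in a filling described by a smooth even function $F$ with $F=|z|$ for $|z|\ge Z$. We choose $F''$ positive on $|z|<Z$, nonincreasing in $|z|$, and constant on $|z|\le Z-1$. Since $\int_0^ZF''=1$, this constant is at least $1/Z$.

Let $\theta=1$ for $|z|\le D+1$ and $\theta=0$ for $|z|\ge D+2$. Let $\omega=0$ for $|z|\le Z-2$ and $\omega=1$ for $|z|\ge Z-1$. Put $g=\omega\,[\ln W-\lambda(bz-|z|)]$, which is $O(\lambda^2)$ in $C^2$ on $|z|\le Z$. Our metric is
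\begin{align}
h&=e^{2A}dx^2+e^{2B}dy^2+e^{2K}dz^2,\qquad K=\theta A+(1-\theta)B,\nonumber\\
A&=\lambda bz+q_0+w_++w_-+g,\nonumber\\
B&=\lambda bz+q_++q_-+w_0+g,\nonumber\\
U&=-\lambda bz+\tfrac12\lambda F+u_0+u_++u_--g .\label{metric}
\end{align}
For $|z|\ge Z-1$ these formulas reduce to
\begin{equation}\label{outer}
A=B=K=\ln W,\qquad U=-\ln W+v,\qquad v=\tfrac12\lambda(F-|z|).
\end{equation}
The metric is therefore smooth, and it is exactly (\ref{AY}) for $|z|\ge Z$. It remains to check (\ref{goal}) in three regions.

\medskip\noindent{\bf A) Inside a layer, $|z-z_j|\le D$.}
For $j=0$ we have $K=A$, so (\ref{M})--(\ref{Ep}) apply with $k=A$ and $\psi=B$. For $j=\pm$ they apply with $k=B$, $\psi=A$, and $x,y$ interchanged. In each case
\[
U=u(\ell)+\bar U(z),\qquad k=q(\ell)+\bar k(z),\qquad \psi=w(\ell)+\bar\psi(z).
\]
Here $\bar k$ and $\bar\psi$ are affine, all three barred functions have slope $O(\nu)$, and $\bar U''\ge\nu/Z$. By (\ref{q}),
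\[
|\nabla U|+|\nabla k|\le C(\nu X+\nu),\qquad |\nabla\psi|\le C(\nu^2X+\nu).
\]
Set
\[
Q=\nu Y+\nu^{5/2}X^2+\nu,\qquad {\cal R}=\nu^3X^2+\nu^2X+\nu^2 .
\]
Since $2\nu^2X\le\nu^{1/4}(\nu^{5/2}X^2+\nu)$, we have ${\cal R}\le C\nu^{1/4}Q$. Equation (\ref{M}) gives, for small $\nu$,
\begin{equation}
e^{2k}M=fY+\nu^{5/2}X^2+\bar U''+O({\cal R})\ge Q/C .
\end{equation}

The second line of (\ref{Ep}) is $O({\cal R})$. The first line is $f^2$ times the left side of (\ref{id2}), plus $O({\cal R})$. Hence
\begin{equation}
E_\perp=O(\nu^2Y+{\cal R})=O(\nu^{1/4}Q).
\end{equation}

In (\ref{Ey}) the terms $f^2X^2$ cancel, leaving $e^{2k}E^y_y=q'Y+O({\cal R})$. If $\ell-\ln a\le\nu^{-1/2}$, then (\ref{q}) gives $|q'|Y\le4\nu^{1/2}Q$. Otherwise $S/a^2\ge e^{2/\sqrt\nu}-1\ge2\nu^{-2}$, so (\ref{id1}) gives $Y\le\nu^2X^2$ and $|q'|Y\le C{\cal R}$.

Thus $M>0$ and $\|E\|\le C\lambda^{1/4}M$ throughout the layer, including the cores of the rods.

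\medskip\noindent{\bf B) The rest of $|z|\le Z-1$.}
Here $U,A,B,K$ are $O(\lambda)$ in $C^2$. Up to $O(\lambda^2)$, therefore, $M$ is the flat Laplacian of $U$ and $E$ is the linearized Einstein tensor of $h$. The components of the latter are
\begin{equation}\label{lin}
B_{zz}+K_{yy},\quad A_{zz}+K_{xx},\quad A_{yy}+B_{xx},\quad -K_{xy},\quad -B_{xz},\quad -A_{yz}.
\end{equation}
They vanish if $A$ and $B$ are affine in $z$ and $K$ is any function of $z$. Now
\[
\ell-\tfrac12|z|=\tfrac12\ln\left(1+(a^2-2\cos x)e^{-|z|}+e^{-2|z|}\right),
\]
whose $C^2$ norm on $D\le|z|\le D+1$ is at most an absolute constant times $e^{-D}$. So on each component of region B the functions $A$, $B$ and $U-\frac12\lambda F$ are affine in $z$, and $K$ depends only on $z$, up to errors bounded in $C^2$ by an absolute multiple of $\lambda e^{-D}$ plus $C\lambda^2$. It follows, with $c_0$ absolute, that
\begin{equation}
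\|E\|\le c_0\lambda e^{-D}+C\lambda^2,\qquad
M\ge\frac{\lambda}{2(3D+6)}-c_0\lambda e^{-D}-C\lambda^2 .
\end{equation}
This gives (\ref{goal}) when $D$ is large and then $\lambda$ is small.

\medskip\noindent{\bf C) Near the faces, $Z-1\le|z|<Z$.}
Take $z>0$, the other side being similar. Substituting (\ref{outer}) in (\ref{plane}) gives
\[
W^2M=v''+\psi'v',\qquad E_{zz}=-E_{xx}=-E_{yy}=(2\psi'-v')v' .
\]
Both $\psi'$ and $v'$ are $O(\lambda)$. Since $v''$ is positive and nonincreasing, $|v'(z)|=\int_z^Zv''\le v''(z)$. Hence $M>0$ and $\|E\|\le C\lambda M$.

\medskip
This establishes (\ref{goal}) for $|z|<Z$. Every sufficiently small unit of length is allowed, so all the slabs can be given the same period. Reflection in $z$ turns the construction for $b$ into the construction for $-b$, which gives the statement on mirror symmetry. Theorem 1 is proved.

\section{The Second Result: Equilibrium Without Any Tension}

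We first show why Theorem 1 must allow some tension.

\begin{proposition}
Let a smooth static metric be periodic in $x$ and $y$. Suppose that for small $z\le0$ it equals (\ref{AY}), with $W$ affine and strictly decreasing. If $\rho\ge0$ and all $p_i\ge0$, then the metric is vacuum for small $z>0$ as well.
\end{proposition}

\noindent{\it Proof.} Let $N=e^U$, and in this proof let $\nabla$ be the connection of the spatial metric. The equilibrium equation is $\nabla_j(NT^{ij})=-\rho\nabla^iN$. At $z=0$ we have $\nabla N\cdot\nabla z>0$, and the tangential part of $\nabla^2z$ is $(2W'/W)(dx^2+dy^2)$, which is negative definite.

Put $\xi=-(\delta-z)^2\nabla z$. For small $\delta>0$ and $0\le z<\delta$ we have $\xi(N)<0$, while
\[
\nabla\xi=(\delta-z)^2\left[\frac{2\,dz\otimes dz}{\delta-z}-\nabla^2z\right]
\]
is positive definite. Integrate the equilibrium equation against $\xi$ over one period cell of $0\le z\le\delta$. There are no boundary terms, so
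\[
0\le\int NT^{ij}\nabla_i\xi_j=\int\rho\,\xi(N)\le0 .
\]
Thus $T$ and $\rho$ vanish there. \hfill$\Box$

\medskip
Consequently, when the plane faces of two such slabs bound a non-flat Taub gap, one of them contains tension. A slab system with $n\ge3$ always has such a gap, since $W$ has different slopes in different gaps. To prove Theorem 2 we therefore let the rods disturb the vacuum.

\medskip\noindent{\bf The slab.}
Begin with the plane-symmetric metric that has $W=z$ and $U=-\ln z$ for $0<z\le1$. On $1\le z\le1+d$ continue it by
\[
W=z+(z-1)^2,\qquad U'=s\,W'/W,\qquad s=-1+2(z-1)/d .
\]
For $z\ge1+d$ let $W$ be affine and $U'=W'/W$, which is flat. The pieces are joined in a $C^1$ manner. In the slab (\ref{plane}) gives
\begin{equation}\label{slab}
E_{zz}=(1-s^2)\frac{W'^2}{W^2},\quad E_{xx}=E_{yy}=\frac2W-E_{zz},\quad W^3M=\frac{2W'}{d}+2s .
\end{equation}
Fix $d<1$ so small that $E_{xx}>0$ and $\|E\|\le\frac12\eta M$ on the closed slab. The component $E_{zz}$ is positive inside and has simple zeros at the faces.

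\medskip\noindent{\bf The vacuum field of the rods.}
We work on the cylinder $x\in\mathbb R/2\pi\mathbb Z$, $0<z<2$. Near the point $P_j=(0,z_j)$ let $r$ be the distance to it, and let $r_0$ be a small fixed radius. Constants are now independent of $\nu$.

Put $c_j=\nu^2z_j$ and $a_0=e^{-3/\nu}$. Take a nonnegative radial mollifier of radius $a_0$, and let $\varphi_j$ be its translate to $P_j$. Let $G_j$ be the mollification of $\frac12\ln[S(x,z-z_j)/S(x,z+z_j)]$. It is even in $x$ and odd in $z$, satisfies $\Delta G_j=2\pi\varphi_j$ on the cylinder, and is unchanged by the mollification for $r\ge a_0$. From now on
\begin{equation}
W=z+\sum_jc_jG_j .
\end{equation}
Then $W/z=1+O(\nu)$ uniformly. Let $V_i$ be the solution of
\begin{equation}\label{Vi}
\nabla\cdot(W\nabla V_i)=2\pi\varphi_i
\end{equation}
that is regular at $z=0$ and vanishes at $z=2$. It is even in $x$. We show in [Note 5] that it is bounded with all derivatives away from the points $P_j$, and that for $4a_0\le r\le r_0$ around $P_j$,
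\begin{equation}\label{R}
V_i=\frac{\delta_{ij}}{c_j}\ln\frac Wz+R_i,\qquad |\nabla^mR_i|\le C_m\,r^{1/2-m}\quad(m\ge1).
\end{equation}
In particular,
\begin{equation}\label{gradV}
\nabla V_i=\frac{\delta_{ij}}{z_j}\nabla\ln r+O\!\left(\frac{\nu+\sqrt r}{r}\right).
\end{equation}

Let $V=\sum t_iV_i$, with constants $t_i$ to be chosen, and let $\zeta=z+ix$. Outside the discs $r\le a_0$, the functions
\begin{equation}\label{vac}
U=V-\ln W,\qquad \psi=\ln W,\qquad k=\gamma-2V+\ln W
\end{equation}
solve the vacuum equations, provided $\gamma$ is a smooth real solution of
\begin{equation}\label{gamma}
\gamma_\zeta=\frac{\Phi}{2W_\zeta},\qquad \Phi=W_{\zeta\zeta}+2WV_\zeta^2 .
\end{equation}
Such a $\gamma$ exists, and satisfies $\Delta\gamma=-|\nabla V|^2$, if the zeros of $W_\zeta$ are simple and $\Phi$ vanishes at each of them [Note 6].

Away from the $P_j$ we have $2W_\zeta=1+O(\nu^2)$. For $a_0\le r\le r_0$,
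\[
2W_\zeta=1+\frac{c_j}{\zeta-z_j}+O(\nu^2),
\]
with a remainder that is holomorphic on the whole disc. By Rouch\'e's theorem there is exactly one zero for each $j$. It is simple, it is real by symmetry, and it lies at $\zeta_j=z_j-c_j(1+O(\nu^2))$. At this point $V_x=0$ and $W_{\zeta\zeta}=-(1+O(\nu^2))/(2c_j)$, which is real. Thus $\Phi(\zeta_j)=0$ if
\[
V_z(\zeta_j)=-\sqrt{-2W_{\zeta\zeta}/W}=-\frac{1+O(\nu)}{\nu z_j}.
\]
By (\ref{gradV}) these $n$ conditions form the linear system
\[
\sum_i(\delta_{ij}+O(\nu))\,t_i=\nu z_j(1+O(\nu)).
\]
We take its unique solution, $t_j=\nu z_j(1+O(\nu))$. Then (\ref{vac}) is an exact vacuum solution.

Away from the $P_j$ we have $V=O(\nu)$ and $W/z=1+O(\nu^2)$, with all derivatives. Hence $\gamma=O(\nu^2)$ there, once its additive constant is chosen. So (\ref{vac}) differs there from the Taub functions $(-\ln z,\ln z,\ln z)$ by $O(\nu)$ in every $C^m$.

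\medskip\noindent{\bf The radius of the rods.}
Near $P_j$ we have $\nabla V=\nu\nabla\ln r+O(\nu(\nu+\sqrt r)/r)$. Integrate $\Delta\gamma=-|\nabla V|^2$ between the circles of radii $r$ and $r_0$. The mean of $r\gamma_r$ over the inner circle is
\begin{equation}\label{flux}
O(\nu^2)+\nu^2\int_r^{r_0}\bigl(1+O(\nu+\sqrt s)\bigr)\frac{ds}{s}=\nu^2\ln\frac1r+O(\nu^2)
\qquad(r\ge4a_0).
\end{equation}
Set $\sigma=\eta/2$ and give the rods the radius
\begin{equation}
a=e^{-(2+\sigma)/\nu}.
\end{equation}
Then $a_0\ll a\ll c_j$.

Magnify the coordinates about $P_j$ by $1/a$, and put $\hat r=r/a$. On $\frac12\le\hat r\le2$, and in every $C^m$, the definition of $W$ and (\ref{R}) give
\[
W={\rm const}+c_j\ln\hat r+O(a),\qquad V={\rm const}+(t_j/c_j)\ln W+O(\sqrt a).
\]
Substitution in (\ref{gamma}) gives $2(\zeta-z_j)\gamma_\zeta=t_j^2/(c_jW)-1$, up to an error smaller than every power of $\nu$. The right side is real, and it is constant on the annulus up to $O(\nu^2)$. By (\ref{flux}) it equals $(2+\sigma)\nu+O(\nu^2)$. After constants are subtracted from $U,\psi,k$, we therefore have
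\begin{equation}\label{limit}
\left(\frac U\nu,\ \frac\psi{\nu^2},\ \frac k\nu\right)=(1,1,\sigma)\ln\hat r+e_\nu ,
\end{equation}
where $e_\nu\to0$ in every $C^m$ on the annulus.

\medskip\noindent{\bf Filling in the matter.}
Inside each rod, $\hat r\le1$, replace the right side of (\ref{limit}) by
\[
\tfrac12(1,1,\sigma)(\hat r^2-1)+\hat\chi\,e_\nu ,
\]
where the fixed cutoff $\hat\chi$ vanishes for $\hat r\le\frac23$ and equals one near $\hat r=1$. The result is smooth on the closed disc and matches the vacuum to first order. Apply (\ref{M})--(\ref{Ep}) in the magnified coordinates. As $\nu\to0$ we find, in $C^1$ on the closed disc,
\begin{equation}\label{rod}
\frac{e^{2k}M}{\nu}\to2,\qquad \frac{e^{2k}E^y_y}{\nu}\to2\sigma,\qquad
\frac{E_\perp}{\nu^2}\to{\rm diag}(1-\hat r^2,\ 1+\hat r^2),
\end{equation}
where the last matrix refers to the radial and angular directions.

In the slab, add to the plane-symmetric functions $(U,\psi,k)$ the difference between (\ref{vac}) and $(-\ln z,\ln z,\ln z)$, multiplied by a fixed cutoff that is one near $z=1$ and zero near $z=1+d$. The metric is now $C^{1,1}$ on all of $z>0$. On the closed slab $M$ and $E$ tend in $C^1$ to their values in (\ref{slab}).

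By (\ref{slab}) and (\ref{rod}), both (\ref{goal}) and $E^y_y>0$ hold in all the matter for small $\nu$. Also $E_\perp$ is positive definite outside any fixed collar of the surfaces. It remains to examine $E_\perp$ within these collars.

Let $\bf n$ and $\bf t$ be the normal and tangential directions in the $(x,z)$ plane. Across a surface the jump of $\nabla^2\psi$ is a multiple of ${\bf n}\otimes{\bf n}$. So by (\ref{Ep}) the vector $E_\perp{\bf n}$ is continuous, and it vanishes on the surface because it vanishes in the vacuum. Let $\delta$ be the depth below the surface, and in the rods divide $E_\perp$ by $\nu^2$. The $C^1$ convergence then gives, for some $c>0$,
\[
E_\perp({\bf n},{\bf n})\ge c\,\delta,\qquad |E_\perp({\bf n},{\bf t})|\le o(1)\,\delta,\qquad E_\perp({\bf t},{\bf t})\ge c .
\]
Hence $E_\perp\ge0$ for small $\nu$, and all the principal pressures are nonnegative. Finally, the limiting potential $U=-\ln z$ decreases toward the slab, so test particles fall that way. Theorem 2 is proved.

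\section{Discussion}

The positive-density exterior fields of Alley and Y{\i}lmaz do not require exotic matter. They have sources that satisfy the weak, strong and dominant energy conditions and whose stress-energy tensor is as close to that of dust as one likes. The same holds for a mirror-symmetric wall with Taub's vacuum on both sides. As in \cite{AY}, we impose no equation of state in advance, but the sources can be realized as elastic solids under small strain [Note 7].

This does not support the claim in \cite{AY} that bodies fail to interact in general relativity. The balance found here is a nonlinear gravitational effect and has no Newtonian limit. The potential on the axis of a rod lies about $4$ below that of its surroundings in Theorem 1, and about $2$ below in Theorem 2, however light the rod is. The rods are exponentially thin, so these are not laboratory arrangements.

There is also no conflict with the theorem of Beig and Schoen \cite{BS}. That theorem excludes static bodies separated by a noncompact totally geodesic surface in an asymptotically flat space. Our bodies are infinite, and the Taub singularities outside the original slab systems remain.

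We make no claim about stability. We have not decided whether tension can be removed completely from a single mirror-symmetric wall, or from two slabs with an exactly flat gap. Proposition 1 does not cover these cases.

\section*{Notes}

[Note 1] For $\epsilon=+1$ the metric of \cite{AY} is, in our signature,
\[
-e^{-2\phi}dt^2+e^{4\phi}(dx^2+dy^2)+e^{6\phi}d\tilde z^2 .
\]
Setting $W=e^\phi$ and $dz=W\,d\tilde z$ gives (\ref{AY}), and (\ref{AYmatter}) follows from (\ref{plane}). Since $dW/dz=d\phi/d\tilde z$, positive density corresponds to concave $\phi$. Where $W$ is affine and not constant, put $d\bar z=W^3dz$. Then $W^4$ is affine in $\bar z$, and the metric is
\[
-W^{-2}dt^2+W^4(dx^2+dy^2)+W^{-2}d\bar z^2 .
\]
This is the Taub metric as written in \cite{AY}. The non-flat vacuum regions of that paper's own solution are thus pieces of the metric it rejects.

\medskip
[Note 2] We include this elementary version of the known plane-symmetric obstruction for completeness. Every static plane-symmetric metric can be put in the form used in (\ref{plane}). Set $\alpha=WU'-W'$, $\beta=WU'+W'$ and $\Omega=4\pi W^3e^{-2U}$. Then (\ref{plane}) gives
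\[
\alpha\beta=-2W\Omega p_z,\qquad
\alpha'-\frac{\beta}{2W}\,\alpha=\Omega\rho,\qquad
\beta'+\frac{3\alpha}{2W}\,\beta=\Omega(\rho+4p_x).
\]
Suppose that $\rho>0$ and $\rho+4p_x>0$ inside the slabs. After multiplication by positive integrating factors, $\alpha$ and $\beta$ are constant in vacuum and increase strictly across each slab. Each can therefore vanish in at most one vacuum region. Since $\alpha\beta=0$ in vacuum, there are at most two vacuum regions, and so at most one slab. That slab cannot be mirror symmetric, for then the same function would vanish on both sides.

\medskip
[Note 3] Let $h=h_2+W^2dy^2$, with $h_2=e^{2k}(dx^2+dz^2)$ and $W=e^\psi$. The Einstein tensor of this warped product has the $(x,z)$ block $W^{-1}(h_2\,\Delta_{h_2}W-{\rm Hess}_{h_2}W)$. Its mixed $yy$ component is minus the Gauss curvature of $h_2$, namely $e^{-2k}\Delta k$. Also
\[
{\rm Hess}_{h_2}W=\nabla^2W-dk\otimes dW-dW\otimes dk+(\nabla k\cdot\nabla W)I .
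\]
These formulas give (\ref{Ey}) and (\ref{Ep}), and (\ref{M}) is the Laplacian of $h$.

\medskip
[Note 4] Put $\Gamma=\cosh z+\cos x\ge0$. In the order $(x,z)$,
\[
\nabla^2S=\Gamma I-\tfrac12S\,{\rm diag}(1,-1),\qquad |\nabla S|^2=2S\Gamma .
\]
Since $e^{2\ell}=S+a^2$, it follows that
\[
X^2=\frac{S\Gamma}{2(S+a^2)^2},\qquad
\nabla^2\ell+2\,d\ell\otimes d\ell=\frac{\nabla^2S}{2(S+a^2)} .
\]
The trace of the second formula is $Y+2X^2=\Gamma/(S+a^2)$, so $Y=a^2\Gamma/(S+a^2)^2$. This proves (\ref{id1}). Substituting $\Gamma/(2(S+a^2))=\frac12Y+X^2$ in the second formula proves (\ref{id2}).

\medskip
[Note 5] Regard $z$ as the radial coordinate of a flat disc of radius $2$. Then (\ref{Vi}) is the rotationally symmetric Dirichlet problem
\[
{\rm div}\bigl((W/z)\,{\rm grad}\,V_i\bigr)=2\pi\varphi_i/z
\]
on a flat solid torus. The coefficient $W/z$ is positive, and it is smooth because $W$ is odd in $z$. There is a unique smooth solution, which inherits the symmetries of the data.

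Let $\chi_i$ be a fixed cutoff that equals one for $r\le2r_0$ around $P_i$ and vanishes near $z=0$, near $z=2$, and for $r\le2r_0$ around the other $P_j$. Define $R_i=V_i-c_i^{-1}\chi_i\ln(W/z)$. The identity
\[
\nabla\cdot\bigl(W\nabla\ln(W/z)\bigr)=\Delta W-\partial_z(W/z)
\]
gives
\[
\nabla\cdot(W\nabla R_i)=\partial_z\bigl[c_i^{-1}\chi_i\,(W/z-1)\bigr]+b_i ,
\]
where $b_i$ is supported in ${\rm supp}\,\nabla\chi_i$ and is uniformly bounded with all derivatives. The bracket is bounded by $C(1+|\ln r|)$, and so is bounded in $L^4$.

On the solid torus the Dirichlet Laplacian is an isomorphism between the $L^4$ Sobolev spaces $H^{1,4}_0$ and $H^{-1,4}$, by the standard $L^p$ theory \cite{Simader}. Our operator differs from it by $O(\nu)$ in norm. Hence $R_i$ is uniformly bounded in $H^{1,4}$. Elliptic regularity now gives the bounds away from the $P_j$.

Near $P_j$, Morrey's inequality in two variables bounds the oscillation of $R_i$ by $C\sqrt r$ on the annulus of radii $r/2$ and $2r$. For $r\ge4a_0$, the right side of the equation for $R_i$ has $m$-th derivatives $O(r^{-1-m})$ on that annulus. After the annulus is rescaled to unit size, $W$ is bounded below and bounded in every $C^m$. The interior Schauder estimates give (\ref{R}).

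\medskip
[Note 6] With $W=e^\psi$, equations (\ref{M})--(\ref{Ep}) in vacuum read
\[
\nabla\cdot(W\nabla U)=0,\quad \Delta k+|\nabla U|^2=0,\quad \Delta W=0,\quad
W_{\zeta\zeta}-2k_\zeta W_\zeta+2WU_\zeta^2=0 .
\]
Outside the discs $r\le a_0$ we have $\Delta W=0$ and $\nabla\cdot(W\nabla V)=0$. For the functions (\ref{vac}) the first and third equations therefore hold. The fourth reduces to (\ref{gamma}), and the second to $\Delta\gamma=-|\nabla V|^2$.

From $W_{\zeta\bar\zeta}=0$ and $2WV_{\zeta\bar\zeta}+W_\zeta V_{\bar\zeta}+W_{\bar\zeta}V_\zeta=0$ we obtain $\Phi_{\bar\zeta}=-2W_\zeta|V_\zeta|^2$. Thus
\[
\partial_{\bar\zeta}\bigl(\Phi/2W_\zeta\bigr)=-|V_\zeta|^2 .
\]
If $\Phi$ vanishes at a simple zero of $W_\zeta$, the quotient is bounded near that point. This equation then shows that the singularity is removable and the quotient is smooth. Since the right side is real, the form ${\rm Re}\,(\Phi\,d\zeta/W_\zeta)$ is closed.

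This form is invariant under $x\mapsto-x$. The homology of the domain is generated by circles about the $P_j$ and one circle $z={\rm const}$, and the reflection reverses each of them. All periods therefore vanish. So the form is $d\gamma$ for a single-valued smooth $\gamma$, and $\Delta\gamma=4\gamma_{\zeta\bar\zeta}=-|\nabla V|^2$.

\medskip
[Note 7] An isotropic elastic solid has $\rho=\rho_0\,e^{-(e_1+e_2+e_3)}{\cal E}(e_1,e_2,e_3)$, where the $e_i$ are the logarithmic principal stretches relative to a material metric. Then $p_i/\rho=-\partial\ln{\cal E}/\partial e_i$. Fix any such law whose unstrained state is free of stress and has positive bulk and shear moduli. By the inverse function theorem, every small tensor $T/\rho$ comes from a small strain. For small $\eta$ we may thus choose the material metric, in general curved, and the reference density $\rho_0$ point by point so as to reproduce our $T$ and $\rho$. The elastic equilibrium equations then hold by the Bianchi identity.

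\end{document}
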